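\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem*{skel}{Skeleta}
\newtheorem*{slope}{Slope formula}
\newtheorem*{maxp}{Maximum principle}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\widetilde}

\title{SMOOTH HYPERSURFACES ON WHICH\\ EVERY CURVE HAS BAD REDUCTION}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all $n\geq 2$, $r\geq 1$ and every prime $p$, we construct smooth hypersurfaces $X\subset\PP^n$ over $\mathbb{Q}$ such that the Jacobian of every curve mapping nontrivially to $X$ has toric rank at least $r$ at $p$. In particular, they contain no curve with complex multiplication. The construction works over any nontrivially valued non-archimedean field.
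\end{abstract}

\noindent\textbf{\textit{Keywords:}} hyperbolicity, bad reduction, toric rank, Berkovich curves.

\section{Introduction and the main result}

Kobayashi's conjecture \cite{Kob} predicts that a general hypersurface of high degree in $\PP^n(\mathbb{C})$, as well as its complement, contains no entire curve. For large $n$, Guo, Hou and Xie \cite{GHX} recently obtained the optimal degrees for almost every hypersurface. For algebraic curves, the corresponding statements are the lower bounds of Clemens \cite{Cle} and Chen \cite{Chen} on the genus and on the number of punctures, which concern very general hypersurfaces.

Over a non-archimedean field, hyperbolic surfaces were constructed by Ha Huy Khoai \cite{Kho}, and complements were studied by An, Wang and Wong \cite{AWW}. In this setting hyperbolicity can also have a topological origin, used by Berkovich \cite{Ber} and Cherry \cite{Che}. A projective curve whose Berkovich space is simply connected admits only constant maps to a Tate curve, because such maps lift to $\mathbb{G}_m$. This excludes curves of arbitrary genus, namely all those whose Jacobian has good reduction.

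The argument depends on the fundamental group of the target, which raises the following problem. \emph{Can a simply connected variety, for instance a smooth hypersurface, force all of its curves to have bad reduction?} Cohomology can prevent a hypersurface from being dominated by a variety with good reduction, or by a product of curves \cite{Sch}. These obstructions say nothing about a single curve, and genus bounds give no information on reduction. We know of no earlier statement or solution of the problem, even for surfaces in $\PP^3$.

In this note we give an affirmative answer in every dimension and every characteristic.

Let $L$ be a complete, algebraically closed, nontrivially valued non-archimedean field. By a \textsl{curve} we mean a smooth connected projective curve. The \textsl{toric rank} $t(C)$ of a curve $C$ over $L$ is the first Betti number of the dual graph of a semistable reduction of $C$. It is also the dimension of the toric part of the reduction of the Jacobian, so $t(C)=0$ exactly when the Jacobian has good reduction \cite{BL}.

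\begin{main}
Let $K$ be a field with a nontrivial non-archimedean absolute value, and let $n\geq2$, $r\geq1$. Suppose that $d\geq 6^nnr$, or that $d$ is a multiple of $2^{n-1}$ with $d\geq 2^{n-1}n(r+1)$. Then there is a nonempty open set of forms $F\in K[z_0,\dots,z_n]$ of degree $d$ for which $X=\{F=0\}$ has the following property. For every complete algebraically closed valued extension $L$ of $K$, every curve $C$ over $L$ and every nonconstant morphism $f\colon C\to\PP^n_L$,
\begin{itemize}
\item[(i)] if $f(C)\subset X$, then $t(C)\geq r$;
\item[(ii)] if $f(C)\not\subset X$, then $t(C)+\#f^{-1}(X)\geq r$, points being counted without multiplicity.
\end{itemize}
\end{main}

The open set is an explicit ball for the topology of $K$. It is Zariski dense, so it contains equations of smooth hypersurfaces. It cannot be taken Zariski open, since a hypersurface with good reduction has plane sections with good reduction.

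\begin{cor}
Let $n$, $r$, $d$ be as above and let $p$ be a prime. A positive proportion of the forms of degree $d$ with integer coefficients, ordered by height, define smooth hypersurfaces $X\subset\PP^n$ such that:
\begin{itemize}
\item[(a)] every curve over $\overline{\mathbb{Q}}$ with a nonconstant map to $X$ has toric rank at least $r$ at every place above $p$;
\item[(b)] no complex curve whose Jacobian has complex multiplication admits a nonconstant map to $X$;
\item[(c)] if a connected variety over $\mathbb{C}_p$ has a smooth projective model over the ring of integers, then every rational map from it to $X$ is constant.
\end{itemize}
\end{cor}

Our degree bound is exponential in $n$, and we do not know whether a polynomial bound is possible. For surfaces we come within one of the best degree, because surfaces of degree at most $4$ contain rational curves \cite{MM}. The quintic case remains open.

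\begin{prop}
For every sufficiently large prime $p$, there is a smooth sextic surface $X\subset\PP^3$ over $\mathbb{Q}$ such that $t(C)\geq1$ for every curve $C$ over $\mathbb{C}_p$ with a nonconstant map to $X$.
\end{prop}

Our hypersurfaces arise from a union of hyperplanes by successive deformations at separated scales, and we control intersections by a form of Hurwitz's theorem. Over $\mathbb{C}$, this method is due to Zaidenberg \cite{Zai}, Shiffman and Zaidenberg \cite{SZ} and Duval \cite{Duv}, and it was carried out in all dimensions by Huynh \cite{Huy}. The repeated substitution of forms into a binary form appears in Shirosaki's examples \cite{Shi}. Brody's lemma is not available for curves of unbounded genus and degree. We replace it by Lemma~\ref{deform}, in which each doubling of the degree forces the relevant zeros onto one more hyperplane.

\section{Preparations}

Let $k$ be the residue field of $L$. A form is called \textsl{integral} if its coefficients have absolute value at most $1$. A tilde denotes reduction.

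\subsection{Berkovich curves}

Let $C^{\an}$ be the Berkovich space of a curve $C$ over $L$. It is compact, connected and locally connected. We use the following two standard results; see \cite[Chapter 4]{Ber} and \cite[\S\S3--5]{BPR}.

\begin{skel}
Every finite set of type 2 points of $C^{\an}$ is contained in the vertex set of a skeleton. This is a finite connected graph in $C^{\an}$, with first Betti number $t(C)$, whose complement is a disjoint union of open discs, each attached to the graph at one point.
\end{skel}

\begin{slope}
Let $x\in C^{\an}$ be of type 2. Its residue field is the function field of a curve $\wt C$ over $k$, and the tangent directions at $x$ correspond to the points $v\in\wt C(k)$. For a nonzero rational function $\varphi$ on $C$, choose $c\in L$ with $|c|=|\varphi(x)|$, and let $\wt\varphi\in k(\wt C)^\times$ be the reduction of $\varphi/c$. Then the slope of $-\log|\varphi|$ at $x$ in the direction $v$ is $\ord_v\wt\varphi$.
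\end{slope}

Let $W$ run over the connected components of $C^{\an}\setminus\{x\}$, and let $a(W)$ be the number of directions at $x$ that point into $W$. Taking a skeleton through $x$, we see that
\begin{equation}\label{loops}
\sum_W\big(a(W)-1\big)\leq t(C).
\end{equation}

\begin{maxp}
If a rational function $\varphi$ has no pole in such a component $W$, then $|\varphi|\leq|\varphi(x)|$ on $W$.
\end{maxp}

\begin{proof}
We may assume $\varphi$ nonconstant, so that $\varphi\colon C^{\an}\to\PP^{1,\an}$ is open and closed. Let $\Omega$ be the open disc $\{|T|>|\varphi(x)|\}$ around $\infty$. Since $\overline W=W\cup\{x\}$, the set $\varphi(W)\cap\Omega=\varphi(\overline W)\cap\Omega$ is open and closed in $\Omega$. It does not contain $\infty$, so it is empty.
\end{proof}

\subsection{Reduction of a map}

Let $f=[f_0:\dots:f_n]\colon C\to\PP^n$ be nonconstant. At a point $y\in C^{\an}$, divide the coordinates by one of largest absolute value and reduce them. Let $V$ be the set of $y$ for which the resulting point does not belong to $\PP^n(k)$.

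\begin{lem}\label{vertices}
The set $V$ is finite and nonempty, and consists of type 2 points. On any connected subset of $C^{\an}\setminus V$, the reduction of $f$ is constant. Moreover, there is $x\in V$ such that $V\setminus\{x\}$ meets at most one component of $C^{\an}\setminus\{x\}$.
\end{lem}

\begin{proof}
If $y\in V$, the reduction at $y$ of some $f_j/f_i$ is transcendental over $k$. This nonconstant function therefore sends $y$ to the Gauss point of $\PP^{1,\an}$, whose preimage is a finite set of type 2 points.

The locus where $f$ reduces to a given point of $\PP^n(k)$ is defined by inequalities $|f_j/f_i-\alpha_j|<1$, so it is open. These loci partition $C^{\an}\setminus V$, which gives the second assertion. If $V$ were empty, $f(C)$ would thus lie in an affine chart, which is absurd.

Finally, choose a skeleton containing $V$, and a minimal subtree of it containing $V$. Take for $x$ an endpoint of this tree, or its only point if $\#V=1$.
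\end{proof}

For $x\in V$, the reduction of $f$ at $x$ is a nonconstant morphism $\wt f\colon\wt C\to\PP^n_k$.

\subsection{Persistence of zeros}\label{zeros}

Fix $x\in V$. For a form $G$ over $L$, put
\[
|G|=\frac{|G(f)|}{\max_i|f_i|^{\deg G}}\,(x).
\]
This quantity is multiplicative, and is ultrametric in each degree. It vanishes only when $G(f)\equiv0$. If $|G|\neq0$ and $v\in\wt C(k)$, choose $i$ with $z_i(\wt f(v))\neq0$ and set
\[
\ord_vG=\ord_v\wt\varphi,\qquad\text{where }\ \varphi=G(f)/f_i^{\deg G}.
\]
This integer does not depend on $i$, and it is additive under products. It may be negative in general.

\begin{lem}\label{hurwitz}
Suppose that $|G|\neq0$, and that $v$ points into a component $W$ of $C^{\an}\setminus\{x\}$ disjoint from $V$. Then $\ord_vG\geq0$. If $G(f)$ has no zero in $W$, then $\ord_vG=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{vertices}, there is an index $i$ such that $|f_j/f_i|\leq1$ on $W$ for all $j$. The same holds at $x$ by continuity. By the slope formula, the reductions of the $f_j/f_i$ at $x$ are regular at $v$, so $z_i(\wt f(v))\neq0$. The function $\varphi=G(f)/f_i^{\deg G}$ has no pole in $W$. The maximum principle and the slope formula now give $\ord_v\wt\varphi\geq0$. If $\varphi$ has no zero in $W$, the same argument applies to $1/\varphi$.
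\end{proof}

Let $\Gamma\subset\wt C(k)$ be any set of directions pointing into components disjoint from $V$. We define
\[
Z(G)=\{v\in\Gamma:\ord_vG>0\},
\]
with the convention that $Z(G)=\Gamma$ if $|G|=0$. For an integral form $G$ we also define
\[
Y(G)=\{v\in\Gamma:\wt G(\wt f(v))=0\}.
\]
These sets obey three rules.
\begin{itemize}
\item[\textbf{(Z1)}] $Z(GG')=Z(G)\cup Z(G')$, and $Z(cG)=Z(G)$ for $c\in L^\times$.
\item[\textbf{(Z2)}] If $\deg G=\deg G'$ and $|G-G'|<|G|$, then $|G'|=|G|$ and $Z(G')=Z(G)$.
\item[\textbf{(Z3)}] Let $G$ be integral. If $\wt G$ vanishes identically on $\wt f(\wt C)$, then $|G|<1$ and $Y(G)=\Gamma$. Otherwise $|G|=1$ and $Z(G)=Y(G)$. In both cases $Z(G)\subset Y(G)$.
\end{itemize}
The first rule holds because orders are additive and, by Lemma~\ref{hurwitz}, nonnegative on $\Gamma$. The other two follow from the definitions.

\section{Proof of the Main Theorem}

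The two lemmas of this section hold for any $f$, $x$ and $\Gamma$ as in \S\ref{zeros}. Put $m=n-1$, let $\mathcal O$ be the valuation ring of $K$, and fix $\delta\in K$ with $0<|\delta|<1$.

\medskip\noindent\textit{The hyperplanes.} Let $q\geq n(r+1)$. Choose $2^m$ monic polynomials of degree $q$ in $\mathcal O[T]$ whose reductions are separable and pairwise coprime. This is clearly possible if the residue field of $K$ is infinite. If it is finite, it has at least $2^q/(2q)$ monic irreducible polynomials of degree $q$, and $2^q/(2q)\geq 2^{2n}/(4n)\geq2^m$ because $q\geq2n$.

To each chosen polynomial $\psi$ we attach the \textsl{block}
\[
B=\prod_{\psi(\alpha)=0}(z_0+\alpha z_1+\dots+\alpha^nz_n)\ \in\ \mathcal O[z_0,\dots,z_n].
\]
Over $L$, the blocks have $2^mq$ linear factors in all. By the Vandermonde determinant, their reductions define hyperplanes of $\PP^n_k$ in \textsl{general position}: any $n+1$ of the reduced forms are linearly independent.

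\begin{lem}\label{start}
Suppose that, for some block $B$, every linear factor $h$ of $B$ satisfies $|h|<1$ or $Y(h)=\emptyset$. Then at least $r+1$ points of $\wt C(k)$ lie outside $\Gamma$.
\end{lem}

\begin{proof}
Let $i$ be the number of factors with $|h|<1$. Their hyperplanes contain the curve $\wt f(\wt C)$, so $i\leq n-1$. Each of the other $q-i$ factors vanishes somewhere on $\wt C$, necessarily outside $\Gamma$. By general position, at most $n-i$ of them vanish at the same point. Hence the number of points outside $\Gamma$ is at least
\[
\frac{q-i}{n-i}\geq\frac qn\geq r+1.\qedhere
\]
\end{proof}

\noindent\textit{One deformation.} Fix $e\in\{1,2\}$. The value $e=2$ serves only to reach degrees that are not multiples of $2^m$. For integral forms $P,P'$ of the same degree and $0<|\lambda|<1$, we set
\[
[P,P']_\lambda=(P+\lambda P')\,(P'+\lambda P)^e.
\]

\begin{lem}\label{deform}
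Let $R=[P,P']_\lambda$. Each of the following statements holds after exchanging $P$ and $P'$ in it if necessary.
\begin{itemize}
\item[(a)] $Z(P)\subset Z(R)$.
\item[(b)] If $|R|\leq|\lambda|^6$, then $|P|\leq|\lambda|$ and $Z(P)\subset Z(R)\cap Y(P')$.
\end{itemize}
\end{lem}

\begin{proof}
Write $U=P+\lambda P'$ and $U'=P'+\lambda P$, so that
\begin{equation}\label{invert}
(1-\lambda^2)P=U-\lambda U',\qquad(1-\lambda^2)P'=U'-\lambda U.
\end{equation}
We shall use only that $R$ is a product of at most three factors, each equal to $U$ or $U'$, and that both occur. Thus $Z(R)=Z(U)\cup Z(U')$ by (Z1), and by symmetry we may assume $|U|\leq|U'|\leq1$.

If $|U'|=0$, then $|P|=|P'|=0$ and all the sets involved equal $\Gamma$. Assume therefore $|U'|>0$. The second identity in \eqref{invert} and (Z2) give
\begin{equation}\label{larger}
|P'|=|U'|,\qquad Z(P')=Z(U')\subset Z(R).
\end{equation}
This proves (a). For (b) we distinguish two cases.

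\smallskip\noindent\textbf{Case 1:} $|U|<|\lambda|\,|U'|$. The first identity in \eqref{invert} and (Z2) give $|P|=|\lambda|\,|U'|\leq|\lambda|$ and $Z(P)=Z(U')$. By \eqref{larger} and (Z3),
\[
Z(P)=Z(P')\subset Z(R)\cap Y(P').
\]

\noindent\textbf{Case 2:} $|U|\geq|\lambda|\,|U'|$. Then
\[
|\lambda|^6\geq|R|\geq|U|^3\geq|\lambda|^3|U'|^3,
\]
so $|U'|\leq|\lambda|$. By \eqref{invert}, both $|P|$ and $|P'|$ are at most $|\lambda|$. In particular $Y(P)=\Gamma$, and \eqref{larger} gives $Z(P')\subset Z(R)\cap Y(P)$. This is (b) with $P$ and $P'$ exchanged.
\end{proof}

\noindent\textit{Iteration.} Call the blocks the \textsl{forms of level $0$}. For $1\leq j\leq m$, divide the forms of level $j-1$ into pairs $(P,P')$, and define the \textsl{forms of level $j$} to be
\[
[P,P']_{\lambda_j},\qquad\text{where }\ \lambda_j=\delta^{\,6^{j-1}}.
\]
A form of level $j$ is built from $2^j$ blocks, and its reduction is a product of powers of their reductions. Different forms of the same level use disjoint sets of blocks. There is a single form of level $m$. We denote it by $R_{e,q}$; its degree is $(e+1)^mq$.

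Put $q_0=n(r+1)$. If $d=2^mq$ with $q\geq q_0$, we take $F_0=R_{1,q}$. Otherwise $d\geq6^nnr$, and we choose $q'$ with $q_0\leq q'<q_0+2^m$ and $3^mq'\equiv d\pmod{2^m}$. Since
\[
2^mq_0+3^mq'\leq6^m(q_0+1)\leq6^nnr\leq d,
\]
we have $d=2^mq+3^mq'$ for some $q\geq q_0$, and we take $F_0=R_{1,q}\,R_{2,q'}$. No condition relates the blocks of the two factors.

\begin{proof}[End of the proof of the Main Theorem]
We show that the conclusion holds for every form $F$ of degree $d$ over $\mathcal O$ with
\begin{equation}\label{ball}
F\equiv F_0\pmod{\delta^N},\qquad N=2\cdot6^m.
\end{equation}
Let $f\colon C\to\PP^n_L$ be nonconstant. Put $E=\emptyset$ if $f(C)\subset X$, and $E=f^{-1}(X)$ otherwise. We must prove that $t(C)+\#E\geq r$.

Choose $x\in V$ as in the last assertion of Lemma~\ref{vertices}. Let $\Gamma$ be the set of directions at $x$ pointing into components of $C^{\an}\setminus\{x\}$ that meet neither $V$ nor $E$. At most $1+\#E$ components are excluded, so \eqref{loops} gives
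\begin{equation}\label{count}
\#\big(\wt C(k)\setminus\Gamma\big)\leq t(C)+\#E+1.
\end{equation}
It is therefore enough to find a block that satisfies the hypothesis of Lemma~\ref{start}.

Suppose first that $|F_0|>|\delta|^N$. Since $|F-F_0|\leq|\delta|^N$, rule (Z2) gives $|F|\neq0$ and $Z(F_0)=Z(F)$. In particular $f(C)\not\subset X$, and $Z(F)=\emptyset$ by Lemma~\ref{hurwitz} and the choice of $\Gamma$. Hence $Z(R_{1,q})=\emptyset$. Applying Lemma~\ref{deform}(a) $m$ times, we reach a block $B$ with $Z(B)=\emptyset$. By (Z1) and (Z3), this block is as required.

Suppose now that $|F_0|\leq|\delta|^N$. Then $F_0$ has a factor $P_m$ of level $m$ with $|P_m|\leq|\delta|^{6^m}$. Let $j\geq1$, and assume that we have found a form $P_j$ of level $j$ with $|P_j|\leq|\delta|^{6^j}=|\lambda_j|^6$. By Lemma~\ref{deform}(b), the two forms from which it is built can be labelled $P_{j-1}$ and $P'_{j-1}$ so that
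\[
|P_{j-1}|\leq|\delta|^{6^{j-1}},\qquad Z(P_{j-1})\subset Z(P_j)\cap Y(P'_{j-1}).
\]
After $m$ steps we reach a block $B=P_0$ with
\begin{equation}\label{chain}
|B|<1,\qquad Z(B)\subset Y(P'_0)\cap\dots\cap Y(P'_{m-1}).
\end{equation}
The forms $B,P'_0,\dots,P'_{m-1}$ use pairwise disjoint sets of blocks.

Since $|B|<1$, some linear factor $h_0$ of $B$ has $|h_0|<1$, and its hyperplane contains $\wt f(\wt C)$. Let $h$ be a linear factor of $B$ with $|h|=1$, and suppose that $v\in Y(h)$. Then $v\in Z(h)\subset Z(B)$. The point $\wt f(v)$ lies on the hyperplanes of $h_0$ and $h$, and by \eqref{chain} it also lies on one hyperplane of each $P'_j$. These are $m+2=n+1$ distinct hyperplanes, contradicting general position. Thus $Y(h)=\emptyset$, and $B$ is as required.
\end{proof}

\section{Hypersurfaces over $\mathbb{Q}$}

\begin{proof}[Proof of the Corollary]
Take $K=\mathbb{Q}$ with the $p$-adic absolute value, take $\delta=p$, and choose the polynomials $\psi$ in $\mathbb{Z}[T]$. The integer forms satisfying \eqref{ball} make up a congruence class, while the singular forms have density zero. Statement (a) is the Main Theorem with $L=\mathbb{C}_p$.

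For (b), embed into $\mathbb{C}_p$ a finitely generated field over which the curve, the map and the endomorphisms of the Jacobian are defined. Over $\mathbb{C}_p$, an abelian variety with complex multiplication descends to $\overline{\mathbb{Q}}$, and it has good reduction by \cite{ST}. The curve then has toric rank $0$, so the map is constant.

For (c), suppose that there is a nonconstant rational map. Embed the model in a projective space, and use Bertini's theorem to choose hyperplanes that cut its special fibre transversally in a curve. Any lifts of these hyperplanes cut out a smooth projective relative curve. The lifts are Zariski dense among all tuples of hyperplanes over $\mathbb{C}_p$. We can therefore arrange that the generic fibre of this relative curve is connected and that the rational map is nonconstant on it. Its toric rank is $0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of the Proposition]
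Take six linear forms in general position on $\PP^3$, with integer coefficients, and put $A=a_1a_2a_3$, $B=b_1b_2b_3$. We choose a sextic form $S$ with integer coefficients subject to two conditions.
\begin{itemize}
\item[\textbf{(1)}] $S$ does not vanish at any point common to three of the six planes.
\item[\textbf{(2)}] Let $\ell$ be a line through the point $o=\{a_1=a_2=a_3=0\}$ and contained in $\{A=0\}$. Then at least two points of $\ell\cap\{B=0\}$ lie outside $\{S=0\}$. The same holds with the roles of the $a_i$ and the $b_i$ exchanged.
\end{itemize}
A general sextic satisfies these conditions. Indeed, the lines $\ell$ move in one-parameter families. Finitely many of them meet $\{B=0\}$ in exactly two points, and $S$ can avoid these points. The others meet it in three points, and for such a line the failure of (2) imposes two independent conditions on $S$. All the conditions are constructible over $\mathbb{Z}$, so they still hold modulo every large prime $p$.

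For such a prime, put
\[
R=(A+pB)(B+pA),\qquad X=\{R+p^6S=0\}.
\]
Changing $S$ within its class modulo $p$, we may assume that $X$ is smooth.

Suppose that $f\colon C\to X$ is nonconstant and $t(C)=0$. Choose $x$ and $\Gamma$ as in the proof of the Main Theorem. By \eqref{count}, at most one point of $\wt C(k)$ lies outside $\Gamma$. The equation of $X$ gives $|R|\leq|p|^6$ and $Z(R)=Z(S)\subset Y(S)$. By Lemma~\ref{deform}(b) and symmetry, we may assume that
\[
|a_1|<1,\qquad Z(A)\subset Y(S)\cap Y(B).
\]
Condition (1) now shows that each of $\wt a_2(\wt f)$ and $\wt a_3(\wt f)$ is identically zero or has no zero in $\Gamma$. If neither is identically zero, their divisors have the same degree and are supported at the same point, so they are proportional. In all cases, $\wt f(\wt C)$ is a line $\ell$ through $\wt o$ in the plane $\{\wt a_1=0\}$.

Since $\wt B(\wt o)\neq0$, we have $|B|=1$. Rules (Z1)--(Z3) then give
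\[
Y(B)=Z(B)=Z(B+pA)\subset Z(R)\subset Y(S).
\]
Thus at most one point of $\ell\cap\{\wt B=0\}$ lies outside $\{\wt S=0\}$, which contradicts (2).
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AWW} T. T. H. An, J. T.-Y. Wang, P.-M. Wong, \emph{Non-Archimedean analytic curves in the complements of hypersurface divisors}, J. Number Theory 128 (2008), 2275--2281.

\bibitem{BPR} M. Baker, S. Payne, J. Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013), 93--121.

\bibitem{Ber} V. G. Berkovich, \emph{Spectral theory and analytic geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\bibitem{BL} S. Bosch, W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I, II}, Math. Ann. 270 (1985), 349--379; Invent. Math. 78 (1984), 257--297.

\bibitem{Chen} X. Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. 6 (2004), 513--559.

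\bibitem{Che} W. Cherry, \emph{Non-Archimedean analytic curves in abelian varieties}, Math. Ann. 300 (1994), 393--404.

\bibitem{Cle} H. Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 629--636.

\bibitem{Duv} J. Duval, \emph{Une sextique hyperbolique dans $\PP^3(\mathbb{C})$}, Math. Ann. 330 (2004), 473--476.

\bibitem{GHX} B. Guo, L. Hou, S.-Y. Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem{Kho} Ha Huy Khoai, \emph{$p$-adic hyperbolic surfaces}, Acta Math. Vietnam. 22 (1997), 501--514.

\bibitem{Huy} D. T. Huynh, \emph{Construction of hyperbolic hypersurfaces of low degree in $\PP^n(\mathbb{C})$}, arXiv:1601.06653.

\bibitem{Kob} S. Kobayashi, \emph{Hyperbolic manifolds and holomorphic mappings}, Marcel Dekker, 1970.

\bibitem{MM} S. Mori, S. Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, Lecture Notes in Math. 1016 (1983), 334--353.

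\bibitem{Sch} C. Schoen, \emph{Varieties dominated by product varieties}, Internat. J. Math. 7 (1996), 541--571.

\bibitem{ST} J.-P. Serre, J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem{SZ} B. Shiffman, M. Zaidenberg, \emph{Constructing low degree hyperbolic surfaces in $\PP^3$}, Houston J. Math. 28 (2002), 377--388.

\bibitem{Shi} M. Shirosaki, \emph{On some hypersurfaces and holomorphic mappings}, Kodai Math. J. 21 (1998), 29--34.

\bibitem{Zai} M. Zaidenberg, \emph{Stability of hyperbolic imbeddedness and construction of examples}, Math. USSR-Sb. 63 (1989), 351--361.

\end{thebibliography}
\end{document}
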